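\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mh}{\widehat{\mathcal{M}}}
\newcommand{\Nh}{\widehat{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}

\title[Local reductions of Hamiltonian field theories]{Classification of the local reductions of Hamiltonian field theories of mechanical type}
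\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the local reductions of two classes of Hamiltonian field theories in $k\geq3$ independent variables: sigma models with irreducible target and arbitrary potential, and irreducible nonlinear Klein--Gordon systems. We prove that a submanifold of positive codimension in the phase space, or in any jet space, contains only a finite-dimensional family of deformations of a generic solution. We also prove that every quotient defined by local observables, of any order, is the quotient by a finite-dimensional Lie algebra of symmetries of the target. Its equations are not Hamiltonian unless this algebra is zero.

Consequently, for these theories, the Marsden--Weinstein procedure of restriction and quotient cannot be extended to the generic solutions, whatever notion of momentum map is used.
\end{abstract}

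\maketitle
\tableofcontents

\section{Introduction}

The reduction of Marsden and Weinstein \cite{MW} simplifies a mechanical system with symmetry in two steps. The system is restricted to a level of the momentum map, and this level is divided by a group. Every trajectory lies in some level, and every regular quotient is again Hamiltonian. These two facts make the procedure a method for solving the original equations.

An analogous procedure for classical field theories has been sought since the work of G\"unther \cite{Gu}. Marrero, Rom\'an-Roy, Salgado and Vilari\~no \cite{MRSV} corrected G\"unther's theorem, gave conditions under which $J^{-1}(\mu)/G_\mu$ is polysymplectic, and reduced the Hamiltonian $k$-vector fields which are invariant and tangent to $J^{-1}(\mu)$. They proposed this as the beginning of a complete Marsden--Weinstein theory for fields. Their conditions were improved in \cite{GM}. In the multisymplectic setting, Echeverr\'{\i}a-Enr\'{\i}quez, Mu\~noz-Lecanda and Rom\'an-Roy \cite{EMR} replaced the levels by momentum-type submanifolds, and Blacker \cite{Bl} allowed any closed form as the value of the momentum. These constructions produce a closed form on a quotient, but do not say how many solutions survive the restriction. The problem is still listed as open in \cite{LIL}.

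A second line of work omits the restriction and only takes the quotient. It leads to the Euler--Poincar\'e and Lie--Poisson field equations \cite{BC,CM,CRS}. All solutions are kept, but the reduced equations must be supplemented with flatness conditions.

The purpose of this paper is to decide what restriction and quotient can achieve. We consider Hamiltonians of the form kinetic plus potential energy in $k\geq3$ independent variables, under an irreducibility hypothesis. For harmonic maps the hypothesis says that the target is locally irreducible of dimension at least two. For one scalar field it says that the equation is nonlinear. We prove the following results.
\begin{itemize}
\item \emph{Restriction leaves finitely many parameters} (Theorem \ref{levels}). For each order $r$ there is an open dense set of solutions, none of which has an infinite-dimensional family of deformations inside any submanifold of positive codimension in the space of $r$-jets. The submanifold is arbitrary and may depend on the solution.
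\item \emph{Every quotient comes from symmetries} (Theorem \ref{galois}). Any nontrivial family of local observables generates, generically, all the differential invariants of a Lie algebra of symmetries of the target. No assumption is made on the order of the observables, on the size of the fibres, or on compatibility with a bracket.
\item \emph{No nontrivial quotient is Hamiltonian} (Corollary \ref{square}).
\end{itemize}
So the program of \cite{MRSV} has a negative answer for the generic solutions of these theories, and the quotients by symmetry algebras are the only local reductions which keep such solutions. The first two statements fail for $k=2$ and for linear equations.

Theorem \ref{galois} is a classical counterpart of the theorem of Carpi and Conti \cite{CC} on subsystems of quantum nets, although the proofs are unrelated. Corollary \ref{square} has the same homological origin as Marvan's theorem \cite{Ma} that determined systems in more than two variables have no nontrivial zero-curvature representations. The main difficulty here is to exclude subsystems and fibres which depend on arbitrary functions. For linear equations, irreducibility properties of this kind were studied by Bernstein and Lunts \cite{BL} and by Cassidy and Singer \cite{CS}. Differential constraints which select special solutions are plentiful, and are not affected by our results (see, for instance, \cite{Ka}). Our method is an algebraic form of the resonant interaction of waves. The use of such interactions to obtain rigidity goes back to Coleman and Mandula \cite{CoM} and to Zakharov and Schulman \cite{ZS}; see also \cite{KLU}.

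The paper is organized as follows. In Section \ref{setting} we describe the field theories and state the theorems. Section \ref{symbols} develops a symbolic calculus for variations of a generic solution. Reduction by a submanifold is treated in Section \ref{submanifold}. Section \ref{quotient} deals with quotients and contains some examples. Two algebraic lemmas are proved in the appendix.

Throughout, $k\geq3$ unless otherwise stated, and repeated indices are summed. All questions are local. The metrics and the potential are real analytic, and $R(w,w')=[\nabla_w,\nabla_{w'}]-\nabla_{[w,w']}$.

\section{Field theories of mechanical type and their reductions}\label{setting}

\subsection{Field equations, Jacobi fields and symmetries}

Let $X\subset\R^k$ be a connected open set with a metric $g$ of any signature. We choose the coordinates so that $g^{kk}$ does not vanish. Let $Q\subset\R^n$ be a ball with a Riemannian metric $h$ and a function $V$, and put $Y=\operatorname{grad}V$. On $X\times(T^1_k)^*Q$ we consider the Hamiltonian
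\[
H=\tfrac12\,g_{AB}\,h^{ij}p^A_ip^B_j+V(q).
\]
For constant $g$ it defines a polysymplectic Hamiltonian system in the sense of \cite{MRSV}. In general one uses the volume form of $g$. After elimination of the momenta, the Hamilton--De Donder--Weyl equations for $u\colon X\to Q$ are
\begin{equation}\label{field}
\nabla^Au_A+Y(u)=0,\qquad u_A=\partial u/\partial x^A .
\end{equation}

\begin{definition}
The theory is \emph{irreducible} if it is of one of the following types.
\begin{enumerate}
\item[(a)] $n\geq2$ and the holonomy group of $h$ acts irreducibly on $\R^n$. The potential is arbitrary.
\item[(b)] $h$ is Euclidean. Putting $C=\nabla^2Y$, the symmetric operators $C_q(w,\cdot)$, for $q\in Q$ and $w\in\R^n$, are not all zero and have no common nonzero proper invariant subspace.
\end{enumerate}
\end{definition}

Condition (b) says that, modulo quadratic polynomials, $V$ is neither zero nor a sum of functions of two complementary orthogonal sets of variables. \emph{From now on the theory is assumed to be irreducible.}

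Let $\E_r$ be the manifold of $r$-jets of solutions. It has coordinates $x^A$ and $u^i_\alpha$, where $|\alpha|\leq r$ and $\alpha_k\leq1$. The Legendre map identifies $\E_1$ with $X\times(T^1_k)^*Q$. The total derivatives are denoted by $D_A$. A \emph{Jacobi field} is a solution of the linearized equation
\[
\ell v:=\nabla^A\nabla_Av+R(v,u_A)u^A+\nabla_vY=0 .
\]
We denote by $\s$ the Lie algebra of vector fields on $Q$ which preserve $\nabla$ and commute with $Y$. It has finite dimension. Its elements are symmetries of \eqref{field}, and they act on every $\E_r$ by prolongation.

\subsection{Momentum levels and quotients}

Each scheme in \cite{Bl,EMR,Gu,MRSV} begins with the restriction to a submanifold of the phase space. A reduced field theory should have solutions depending on arbitrary functions. This raises a first question:
\begin{center}
\emph{Can a proper submanifold contain an infinite-dimensional family of generic solutions?}
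\end{center}

\begin{theorem}\label{levels}
For every $r$ there are an integer $d$ and a nonzero analytic function $f$ on some $\E_m$ with the following property. Let $u$ be a smooth solution with $f(j^m_{x_0}u)\neq0$. Let $S\subset\E_r$ be any smooth submanifold of positive codimension which contains the image of $j^ru$. Then the Taylor series at $x_0$ of the Jacobi fields $v$ along $u$ such that $j^rv$ is tangent to $S$ form a vector space of dimension at most $d$.
\end{theorem}

In particular, an analytic family of solutions through $u$ which stays in $S$ has at most $d$ independent parameters at $u$. Note that $f$ and $d$ do not depend on $S$.

If no restriction is made, a local reduction consists in replacing $u$ by some observables $F(x,u,\partial u,\dots)$. The second question is:
\begin{center}
\emph{Which quotients of the field equations can be obtained in this way?}
\end{center}

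\begin{theorem}\label{galois}
Let $F=(F^1,\dots,F^p)$ be analytic functions on a connected open set $U\subset\E_r$, not all depending on $x$ alone. Let $\g\subset\s$ be the subalgebra which annihilates $F$. For an analytic function $G$ on the preimage of $U$ in some $\E_m$, $m\geq r$, the following are equivalent:
\begin{enumerate}
\item $G$ is invariant under $\g$.
\item Near every jet in an open dense set, $G$ is an analytic function of $x$ and of finitely many total derivatives $D^\alpha F^j$.
\end{enumerate}
Every subalgebra of $\s$ arises from some $F$.
\end{theorem}

Thus local quotients correspond to subalgebras of $\s$. If $\g=0$, the field $u$ itself is recovered from $F$ by differentiation.

A system of differential equations satisfied by $F$ is called \emph{complete} if its linearization generates all the linear differential relations among the variations of $F^1,\dots,F^p$. This means that, infinitesimally, it describes exactly the image of $F$.

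\begin{corollary}\label{square}
If $\g\neq0$, every complete system of equations for $F$ has more equations than unknowns. In particular, it is neither a Hamilton--De Donder--Weyl system nor an Euler--Lagrange system of any order.
\end{corollary}

\section{Symbols of variations}\label{symbols}

\subsection{The module of variations}

Fix a connected open set $U\subset\E_r$. Let $\mathcal R$ be the ring of functions which are analytic on $U$ and polynomial in the coordinates of higher order. Its field of fractions $K$ is a differential field for $D_1,\dots,D_k$. We regard $u$ as the generic solution, so that tensor fields on $Q$ have components in $K$. We write $T$ for the tangent space of $Q$, with scalars extended to the field in use.

For a differential field $L\supset K$, let $\D=L[D_1,\dots,D_k]$ be the ring of linear differential operators. Let $\M_L$ be the left $\D$-module generated by $\theta=(\theta^1,\dots,\theta^n)$ with the relations $\ell\theta=0$. The elements $D^\alpha\theta^i$ with $\alpha_k\leq1$ form a basis over $L$. A Jacobi field over $L$ is the same as a $\D$-linear map $\M_L\to L$. The vertical differential
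\[
\delta\colon K\to\M_K,\qquad \delta f=\frac{\partial f}{\partial u^i_\alpha}\,D^\alpha\theta^i,
\]
is a derivation which commutes with the $D_A$. \emph{On tensors we always let $\delta$ act covariantly}, so that $(\delta z)^i=\delta(z^i)+\Gamma^i_{jl}\theta^jz^l$. Then
\[
\delta S=\nabla_\theta S\ \text{ for a tensor field $S$ on $Q$},\qquad
\delta u_A=\nabla_A\theta,\qquad [\delta,\nabla_A]=R(\theta,u_A).
\]
These rules and the first Bianchi identity give $\delta(\ell z)=\ell(\delta z)+B(\theta,z)$, where
\begin{equation}\label{B}
B(\theta,z)=2R(\theta,u_A)\nabla^Az+2R(z,u_A)\nabla^A\theta+B_0(\theta,z).
\end{equation}
Here $B_0$ contains no derivatives of $\theta$ or $z$, and its coefficients are functions on $\E_1$. In type (b) we have $B=C$.

The \emph{dimension} of a finitely generated $\D$-module is the dimension of the support of its graded module over $\gr\D=L[\xi_1,\dots,\xi_k]$, for a good filtration. Dimension zero means finite dimension over $L$. A module is \emph{pure} if all its nonzero submodules have the same dimension. It is \emph{small} if its dimension is at most $k-2$.

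If $L/K$ is finitely generated as a differential field, its module of K\"ahler differentials $\Omega_{L/K}$ is a finitely generated $\D$-module \cite{Jo}. We call $L$ \emph{small} if $\Omega_{L/K}$ is small.

Let $N$ be a quotient of $\M_L$, and let $L(N)$ be the field of fractions of $\operatorname{Sym}_LN$. The image of $\theta$ is the \emph{tautological} Jacobi field over $L(N)$. We have $\Omega_{L(N)/L}=L(N)\otimes_LN$. Hence $L(N)$ is small when $L$ and $N$ are small.

\subsection{Symbols and transport}

Put $\pair\eta\xi=g^{AB}\eta_A\xi_B$, and let $\Lambda=\Lambda_L$ be the function field over $L$ of the cone $\pair\xi\xi=0$. Since $k\geq3$, this cone is geometrically integral. Thus $L$ is algebraically closed in $\Lambda$, and $\Lambda\otimes_L\Lambda$ is a domain.

Let $\D'=L[D_1,\dots,D_{k-1}]$, and let $\FF$ be its skew field of fractions. Order and principal symbol extend multiplicatively to $\FF$. The module $\M_L$ is free over $\D'$ with basis $\theta^i,D_k\theta^i$. Set
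\[
\Mh=\FF\otimes_{\D'}\M_L .
\]
This is again a $\D$-module, because $[D_k,\cdot]$ is a derivation of $\FF$ which does not raise the order. We give $\theta^i$ order $0$ and $D_k\theta^i$ order $1$, and define the order of a combination of them as the largest order of its terms.

An element $\omega\in\Mh$ of order at most $s$ has a symbol $\sigma_s(\omega)\in T^*\otimes\Lambda$, homogeneous of degree $s$. It is determined by $\sigma_0(\theta^i)=dq^i$ and $\sigma(P\omega)=\sigma(P)\sigma(\omega)$. It vanishes only if $\ord\omega<s$. If $\omega$ has values in $T$, its symbol lies in $\End T\otimes\Lambda$.

Let $D_\xi$ be the derivation of $\Lambda$ given by the null geodesic flow:
\[
D_\xi c=\xi^AD_Ac\quad(c\in L),\qquad D_\xi\xi_A=-\tfrac12(\partial_Ag^{BC})\xi_B\xi_C .
\]
Put $u_\xi=\xi^Au_A$, and let $\nabla_\xi=D_\xi+\Gamma(u_\xi)$ act on tensors. We write $\Box$ for the Laplace--Beltrami operator of $g$, formed with total derivatives.

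\begin{lemma}\label{transport}\
\begin{enumerate}
\item If $\omega\in T\otimes\Mh$ has order at most $s$ and symbol $a$, then $\ell\omega$ has order at most $s+1$ and symbol $2\nabla_\xi a$.
\item If $L$ is small, $\delta$ extends to a derivation $L\to\Mh$. It commutes with the $D_A$ and with the differential automorphisms of $L/K$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) It suffices to show that, for $\omega\in\Mh$ of order at most $s$, the element $\Box\omega$ has order at most $s+1$ and symbol $2\nabla_\xi\sigma_s(\omega)$. For $\omega=\theta^i$ this follows from $\ell\theta=0$. The commutator $[\Box,P]$ has symbol $2D_\xi\sigma(P)$. So the assertion passes from $\omega$ to $P\omega$, and also from $P\omega$ to $\omega$ when $0\neq P\in\D'$. The general case follows by addition.

(2) Let $\Omega$ be the quotient of $\Omega_{L/\mathbb Q}\oplus\M_L$ by the relations $dc=\delta c$, for $c\in K$. In characteristic zero we have an exact sequence of $\D$-modules
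\[
0\to\M_L\to\Omega\to\Omega_{L/K}\to0 .
\]
A small module is $\D'$-torsion. Hence $\FF\otimes_{\D'}\Omega=\Mh$, and $d$ induces the required derivation.
\end{proof}

\subsection{Interaction of two waves}

In this subsection $L$ is small. Putting $\delta\xi_A=0$, we extend $\delta$ to a derivation $\Lambda\to\Mh\otimes_L\Lambda$. It satisfies $[\delta,\nabla_\xi]=R(\theta,u_\xi)$.

We filter $\Mh\otimes_L\Lambda$ by the order in $\Mh$. Its symbols have coefficients in $\Lambda\otimes_L\Lambda$. We denote the variable of the first factor by $\eta$ and that of the second by $\xi$. By the Leibniz rule,
\begin{equation}\label{soft}
\text{$\nabla_\xi$ raises the order by exactly one and multiplies the symbol by $\pair\eta\xi$.}
\end{equation}

Let $\partial$ be any of the rotations $\xi^A\partial/\partial\xi_B-\xi^B\partial/\partial\xi_A$. These commute with $\delta$ and span the $L$-derivations of $\Lambda$. So an element killed by all of them lies in $L$. For rational $t>0$, the substitution
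\begin{equation}\label{res}
\eta\longmapsto t(\xi+\varepsilon\,\partial\xi),\qquad \varepsilon^2=0,
\end{equation}
defines a homomorphism $\Lambda\otimes_L\Lambda\to\Lambda[\varepsilon]$. It kills $\pair\eta\xi$, and sends $\eta+\xi$ to the null covector $(1+t)(\xi+\frac{t}{1+t}\varepsilon\,\partial\xi)$.

Two consequences will be used often. First, if $\nabla_\xi\tau$ does not depend on $\xi$, then $\tau=0$. Indeed, by \eqref{soft} the symbol of $\nabla_\xi\tau$ is killed by \eqref{res}, and this is impossible for a nonzero function of $\eta$ alone. Second, algebraic relations can be differentiated, in the following sense.

\begin{lemma}\label{rule}
Let $\mathbf b$ be a list of tensors with components in $\Lambda$. Let $S(\mathbf b)$, $S'(\mathbf b)$ and $S(w,\mathbf b)$ denote contractions with tensor fields on $Q$, the last one linear in $w\in T$.
\begin{enumerate}
\item If $S(\mathbf b)=0$ and $\delta\mathbf b$ has negative order, then $(\nabla^jS)(\mathbf b)=0$ for all $j$.
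\item If $S(u_\xi,\mathbf b)=S'(\mathbf b)$ and $\delta\mathbf b$ has order at most $0$, then $S(w,\mathbf b)=0$ for all $w$. The same holds with $u_A$ in place of $u_\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply $\delta$. In (1), the symbol of order $0$ is $w\mapsto(\nabla_wS)(\mathbf b)$, and we iterate. In (2), the symbol of order $1$ is $w\mapsto\pair\eta\xi S(w,\mathbf b)$, or $w\mapsto\eta_AS(w,\mathbf b)$.
\end{proof}

The next lemma is the main tool, and holds over any $L$. A \emph{filtered module} has an exhaustive and separated $\mathbb Z$-filtration compatible with that of $\D$. Tensor products over $L$ carry the Leibniz action and the total filtration, so that $D_A$ acts on their symbols as $\eta_A+\xi_A$.

\begin{lemma}\label{three}
Let $\F$ be a free $\D$-module with a finite basis $e^i$ of orders $s_i$. Let $J\subset\F$ be a submodule containing elements $\ell^i=\Box e^i+(\text{order}\leq s_i+1)$. Let $Z$ be a filtered module such that $\sigma(\Box)$ is injective on $\gr Z$, and let $\varphi\colon J\to Z$ be $\D$-linear with $\ord\varphi(\ell^i)\leq s_i+b$.

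If $P=P_ie^i\in J$ has order at most $r$, then $\ord\varphi(P)\leq r+b-2$ and
\begin{equation}\label{threeeq}
\sigma(\Box)\,\sigma_{r+b-2}\bigl(\varphi(P)\bigr)=\sum_i\sigma_{r-s_i}(P_i)\,\sigma_{s_i+b}\bigl(\varphi(\ell^i)\bigr).
\end{equation}
In particular, $\varphi=0$ if all the $\varphi(\ell^i)$ vanish.
\end{lemma}

\begin{proof}
Assume $\varphi\neq0$. Since $\gr J$ is finitely generated, $\ord\varphi(P)-\ord P$ attains a finite maximum $\mu$ on $J$. If $P$ has order at most $r$, then $\Box P-P_i\ell^i\in J$ has order at most $r+1$. Therefore
\[
\ord\bigl(\Box\varphi(P)-P_i\varphi(\ell^i)\bigr)\leq r+1+\mu .
\]
Choose $P$ of order $r$ attaining the maximum. Then $\Box\varphi(P)$ has order exactly $r+2+\mu$, which forces $\mu\leq b-2$. For any $P$, the symbol of order $r+b$ in the last display now gives \eqref{threeeq}. If the $\varphi(\ell^i)$ vanish, $b$ is arbitrary, contradicting the finiteness of $\mu$.
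\end{proof}

We obtain maps $\varphi$ as follows. Let $L$ be small, and let $\F$ be free on the components of one or two vectors $z,z'$. Extend $\delta$ to a map $\F\to\Mh\otimes_L\F$ by the Leibniz rule, commutation with the $D_A$, and the covariant conditions $\delta z=\delta z'=0$. For every submodule $J$, it induces a $\D$-linear map
\begin{equation}\label{phi}
\varphi\colon J\to\Mh\otimes_L(\F/J).
\end{equation}
If $\ell z\in J$, then $\varphi(\ell z)=B(\theta,z)$.

From now on $b=1$ in type (a) and $b=0$ in type (b). By \eqref{B}, $B$ has order at most $b$, with symbol
\[
\beta(w,w')=2R(w,u_\xi)w'+2R(w',u_\eta)w\ \text{ in type (a)},\qquad
\beta=C\ \text{ in type (b)}.
\]
Under \eqref{res} with $\varepsilon=0$, it becomes
\begin{equation}\label{betat}
\beta_t(w,w')=2R(w,u_\xi)w'+2tR(w',u_\xi)w,\qquad\text{respectively}\qquad\beta_t=C .
\end{equation}

\section{Reduction by a submanifold}\label{submanifold}

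Our aim is to show that every proper quotient of $\M_L$ has dimension zero. The proof is prepared in two steps. The first excludes quotients of dimension $k-1$, and the second describes the Jacobi fields over small fields.

\subsection{Step 1: proper quotients are small}

\begin{prop}\label{step1}
If $L$ is small and $\M'\subset\M_L$ is a nonzero submodule, then $N=\M_L/\M'$ is small.
\end{prop}

\begin{proof}
Let $W\subset T\otimes\Lambda$ be the common kernel of the symbols of the elements of $\M'$. It is a proper subspace. Give $\Nh=\Mh/\FF\M'$ the quotient filtration, which is separated by Lemma \ref{filt}(1). Its symbols are the homogeneous linear forms on $W$. If $W=0$, then $\Nh=0$. In that case $N$ is a finitely generated torsion $\D'$-module, and hence is small. So we must prove that $W=0$.

Write $N=\F/J$ with $\F$ free on $z$. Apply Lemma \ref{three} to \eqref{phi}, with $Z=\Mh\otimes_L\Nh$. Here $\sigma(\Box)$ acts as $2\pair\eta\xi$, which is injective. Let $P\in J$ have order $r$ and symbol $f$. Applying \eqref{res} to \eqref{threeeq}, we get $f(\beta_t(w,w'))=0$ for all $w\in T$, $w'\in W$ and $t$. By \eqref{betat}, $W$ is invariant under
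\begin{equation}\label{ops}
R(w,u_\xi)\ \text{ and }\ R(\cdot,u_\xi)w\ \text{ in type (a)},\qquad C(w,\cdot)\ \text{ in type (b)}.
\end{equation}

Next we differentiate this property. The element $\varphi(P)$ has order at most $r$ in the factor $\Nh$, and its image in $\Mh\otimes\gr_r\Nh$ is $\delta f$. Its total order is at most $r+b-2<r$. Hence $(\delta f)(w')$ has negative order for every $w'\in W$. By the Leibniz rule this holds for every $f$ in the annihilator $W^\circ$, since such symbols span $W^\circ$.

If an endomorphism $S$ preserves $W$ and $f\in W^\circ$, then $fS\in W^\circ$. So
\[
f(\delta S)w'=\delta(fS)w'-(\delta f)Sw'
\]
has negative order for $w'\in W$. The proof of Lemma \ref{rule} therefore applies to the condition that $S$ preserves $W$. Thus we may replace $u_\xi$ in \eqref{ops} by an arbitrary vector, and then $R$ and $C$ by all their covariant derivatives. Lemma \ref{alg}(3) gives $W=0$.
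\end{proof}

\subsection{Step 2: Jacobi fields over small fields}

\begin{prop}\label{step2}
Let $v$ be a Jacobi field over a small field $L$. Put $\omega=\delta v$, $s=\max(\ord\omega,0)$ and $a=\sigma_s(\omega)$.
\begin{enumerate}
\item If $s\geq1$, then $\nabla_\xi a=0$ and $a$ is a nonzero multiple of the identity.
\item If $s=0$, then $v=\sum_jc_j\zeta_j$, with $\zeta_j\in\s$, $c_j\in L$ and $D_Ac_j=0$.
\end{enumerate}
\end{prop}

\begin{proof}
Applying $\delta$ to $\ell v=0$ gives $\ell\omega+B(\theta,v)=0$. By \eqref{B} and Lemma \ref{transport},
\begin{equation}\label{tr}
\nabla_\xi a=0\quad(s\geq1),\qquad\qquad \nabla_\xi a=R(u_\xi,v)\quad(s=0).
\end{equation}

\emph{The interaction identity.} Assume that $s\geq1$ or that the theory is of type (b). Then $\nabla_\xi a=0$, so $\nabla_\xi\delta a=[R(u_\xi,\theta),a]$. By \eqref{soft}, $\delta a$ has negative order, and it is zero in type (b).

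Let $\F$ be free on $z$ and $z'$, of orders $0$ and $s$. Let $J$ be the kernel of the map $\F\to\Mh$ given by $z\mapsto\theta$, $z'\mapsto\omega$. It contains $\ell z$ and $\ell z'+B(z,v)$. The map \eqref{phi}, with values in $\Mh\otimes_L\Mh$, sends the second element to
\[
B(\theta,z')+B(z,\omega)+2R(v,\nabla_A\theta)\nabla^Az+(\text{order}\leq1)
\]
in type (a), and to $C(\theta,z')+C(z,\omega)+(\nabla_\theta C)(z,v)$ in type (b). In both cases the order is at most $s+b$. The symbol of $R(v,\nabla_A\theta)\nabla^Az$ is divisible by $\pair\eta\xi$.

Clearing denominators, we find $0\neq P\in\D'$ and a matrix of operators $P'$ with $P\omega=P'\theta$ and $\ord P'\leq\ord P+s$. On the cone, $\sigma(P')=\sigma(P)a$. Apply Lemma \ref{three} to the components of $Pz'-P'z$. Then substitute \eqref{res} and divide by the image of $\sigma(P)(\eta+\xi)$, which is invertible. For $s\geq1$ and $\varepsilon=0$ we obtain
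\begin{equation}\label{high}
(1+t)^s\,a\beta_t(w,w')=\beta_t(w,aw')+t^s\beta_t(aw,w').
\end{equation}
For $s=0$ in type (b) we obtain
\begin{equation}\label{low}
\Bigl(a+\frac{\varepsilon t}{1+t}\,\partial a\Bigr)C(w,w')=C(w,aw')+C\bigl((a+\varepsilon\,\partial a)w,w'\bigr)+(\nabla_vC)(w,w').
\end{equation}

\emph{The case $s\geq1$.} Identity \eqref{high} is polynomial in $t$. Its constant term says that $a$ commutes with $R(w,u_\xi)$ in type (a), and with $C(w,\cdot)$ in type (b). By Lemma \ref{rule}, $a$ commutes with all the operators $(\nabla^jR)(w,w')$, respectively $(\nabla^jC)(w,\cdot)$.

In type (a), we also set $t=1$ and $w'=w$ in \eqref{high}, and replace $u_\xi$ by an arbitrary vector $y$ using Lemma \ref{rule}. This gives
\[
R(aw,y)w=(2^s-1)R(w,y)aw .
\]
Taking the product with $w$ and using the symmetries of $R$, we get $R(aw,w)w=0$. In both types, Lemma \ref{alg}(2) shows that $a$ is scalar. This proves (1).

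For $s=0$ we shall first prove that $a$ has components in $L$ and that
\begin{equation}\label{killing}
\nabla_Av=au_A,\quad\nabla_Aa=R(u_A,v),\quad\delta v=a\theta,\quad\delta a=R(\theta,v),\quad\Lie R=0 .
\end{equation}
Here $\Lie$ is the Lie derivative formed with the $1$-jet $(v,a)$. For instance, $\Lie Y=\nabla_vY-aY$ and
\[
(\Lie R)(w,w')=(\nabla_vR)(w,w')+R(aw,w')+R(w,aw')+[R(w,w'),a].
\]
Once $a$ is known to have components in $L$, we put
\[
\rho=\omega-a\theta,\qquad y_A=\nabla_Av-au_A .
\]
Note that $\rho$ has negative order.

\emph{The case $s=0$ in type (b).} The coefficient of $\varepsilon$ in \eqref{low}, for two values of $t$, gives $C((\partial a)w,\cdot)=0$. As $\delta\partial a=0$, Lemmas \ref{rule} and \ref{alg}(1) give $\partial a=0$. So $a$ has components in $L$, and $D_Aa=0$ by \eqref{tr}. The rest of \eqref{low} says that $\Lie C=0$.

Let $c=C(v,\cdot)+[\nabla Y,a]$. Since $\Lie C=0$, we have
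\[
\ell\rho=-c\,\theta,\qquad\delta c=C(\rho,\cdot),\qquad D_Ac=C(y_A,\cdot).
\]
Suppose that $\rho\neq0$, with leading symbol $\gamma$. Lemma \ref{transport} gives $2D_\xi\gamma=-c$. (If $\ord\rho<-1$, both sides vanish.) Hence $2D_\xi\delta\gamma=-\delta c$ does not depend on $\xi$, so $\delta\gamma=0$ and $\delta c=0$. Then $C(\gamma w,\cdot)=0$, and Lemmas \ref{rule} and \ref{alg}(1) give $\gamma=0$, a contradiction.

Therefore $\rho=0$ and $c=0$. It follows that $\delta y_A=0$ and $C(y_A,\cdot)=0$. The same lemmas give $y_A=0$, which proves \eqref{killing}.

\emph{The case $s=0$ in type (a).} Put $\tau=\delta a-R(\theta,v)$. Applying $\delta$ to \eqref{tr} and using the second Bianchi identity, we find
\begin{equation}\label{tau}
\nabla_\xi\tau=(\nabla_vR)(u_\xi,\theta)+R(\nabla_\xi v,\theta)+R(u_\xi,\omega)+[R(u_\xi,\theta),a].
\end{equation}
The right side has order at most $0$. By \eqref{soft}, $\tau$ has negative order, and the symbol of order $0$ of the right side is killed by \eqref{res}. The only term of this symbol which depends on $\eta$ is $R(u_\xi,a(\eta)w)$. So the coefficient of $\varepsilon$ gives $R(u_\xi,(\partial a)w)=0$. Now $\delta\partial a=\partial\tau$ has negative order. Both parts of Lemma \ref{rule}, together with Lemma \ref{alg}(1), give $\partial a=0$.

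Thus $a$ has components in $L$, and $\nabla_Aa=R(u_A,v)$. Equation \eqref{tau} and the first Bianchi identity give
\begin{align}
\nabla_A\tau&=(\Lie R)(u_A,\theta)+R(y_A,\theta)+R(u_A,\rho),\label{tauA}\\
\delta y_A&=\nabla_A\rho-\tau u_A .\label{yA}
\end{align}
The symbol of order $0$ of \eqref{tauA} is an identity of the form $\eta_A\sigma_{-1}(\tau)=E_A$, for all $A$, where $E_A$ has components in $L$. The $\eta_A$ are linearly independent over $L$, so $E_A=0$. That is,
\[
(\Lie R)(u_A,\cdot)+R(y_A,\cdot)=0 .
\]
Since $\delta v$, $\delta a$ and $\delta y_A$ have order at most $0$, Lemma \ref{rule}(2) gives $\Lie R=0$. Hence $R(y_A,\cdot)=0$.

Suppose that a tensor field $S$ on $Q$ satisfies $S(y_A)=0$ for all $A$. Applying $\delta$ and using \eqref{yA}, we get
\[
(\nabla_wS)(y_A)+\eta_A\,S(\sigma_{-1}(\rho)w)=0 .
\]
As before, both terms vanish. By induction $(\nabla^jR)(y_A,\cdot)=0$ for all $j$, so $y_A=0$ by Lemma \ref{alg}(1).

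Equations \eqref{tauA} and \eqref{yA} now read $\nabla_A\tau=R(u_A,\rho)$ and $\nabla_A\rho=\tau u_A$. Since $\nabla_A$ raises the order by exactly one, $\rho=0$ and $\tau=0$. This proves \eqref{killing}.

\emph{End of the proof.} Substituting \eqref{killing} and \eqref{field} in $\ell v=0$ gives $\Lie Y=0$. We now follow the classical argument of Kostant \cite{Ko} and Nomizu \cite{No}. The connection
\[
\widetilde\nabla_w(v,a)=\bigl(\nabla_wv-aw,\ \nabla_wa-R(w,v)\bigr)
\]
on $TQ\oplus\End TQ$ has curvature $(0,\Lie R)$. Its parallel sections are the $1$-jets $(\zeta,\nabla\zeta)$ of the vector fields which preserve $\nabla$.

Consider the components of $\Lie R$ and $\Lie Y$ as sections of the dual bundle. Let $I$ be the set of these sections and all their iterated $\widetilde\nabla$-derivatives. By \eqref{killing}, our pair $(v,a)$ is parallel with respect to $\delta$. Hence it is annihilated by $I$.

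On the open set where $I$ has maximal rank, its annihilator is a parallel subbundle with zero curvature. So it is locally spanned by parallel sections. These extend to the ball $Q$ by analyticity, and are $1$-jets of elements of $\s$. Therefore $(v,a)=\sum c_j(\zeta_j,\nabla\zeta_j)$, with $\zeta_j$ a basis of $\s$ and $c_j\in L$. The first two equations in \eqref{killing} give $D_Ac_j=0$.
\end{proof}

\subsection{Finiteness of differential constraints}

We can now remove the assumption that $L$ is small. This is what allows the submanifold in Theorem \ref{levels} to be arbitrary.

\begin{theorem}\label{finite}
For every differential field $L\supset K$, every proper quotient of $\M_L$ has finite dimension over $L$.
\end{theorem}

\begin{proof}
Suppose that $N=\F/J$ is a proper quotient of positive dimension. As $J$ is finitely generated, we may assume that $L/K$ is finitely generated. Dividing by the largest submodule of lower dimension, we may assume that $N$ is pure.

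We first show that $L$ can be taken small. Applying $d\colon L\to\Omega_{L/K}$ to the coefficients of operators defines a $\D$-linear map
\[
\varphi\colon J\to\Omega_{L/K}\otimes_LN,\qquad\varphi(\ell z)=0 .
\]
Let $\Omega_0$ be the largest small submodule of $\Omega_{L/K}$. The quotient $\Omega_{L/K}/\Omega_0$ is an extension of two modules which are zero or pure of dimensions $k$ and $k-1$. By Lemma \ref{filt}(3), we may apply Lemma \ref{three} successively to their tensor products with $N$. We conclude that $\varphi(J)\subset\Omega_0\otimes_LN$.

Choose a basis of $N$ over $L$ among the monomials $D^\alpha z^i$. Every other monomial $e$ gives an element $e-\sum c_{e,e'}e'$ of $J$, where $e'$ runs over the basis. Its image under $\varphi$ is $-\sum dc_{e,e'}\otimes e'$, so $dc_{e,e'}\in\Omega_0$. Finitely many of these elements generate $J$. Let $L_0$ be the differential field generated over $K$ by their coefficients. The module $L\otimes\Omega_{L_0/K}$ embeds in $\Omega_{L/K}$, with image in $\Omega_0$. So $L_0$ is small. The module $N$ is defined over $L_0$, and we replace $L$ by $L_0$.

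By Proposition \ref{step1}, $N$ is small, and so is $L'=L(N)$. Apply Proposition \ref{step2} to the tautological Jacobi field $v$. In case (2), all derivatives of $v$ lie in the $L$-span of finitely many constants $c_j$. Then $N\subset L'$ has dimension zero, a contradiction.

In case (1), $a$ is a nonzero element of $\Lambda_{L'}$ with $D_\xi a=0$. The relative differential $d_{L'/L}$ extends to a map $\Lambda_{L'}\to N\otimes_L\Lambda_{L'}$ which commutes with $D_\xi$. Filter $N$ as in Lemma \ref{filt}. Then $D_\xi$ acts on $\gr N\otimes_L\Lambda_{L'}$ as multiplication by $\pair\eta\xi$, which is injective by Lemma \ref{filt}(2). Hence $d_{L'/L}\,a=0$, that is, $a\in\Lambda_L$. But the automorphism of $L'/L$ which multiplies $N$ by $2$ doubles $v$, and hence $a$, while it fixes $\Lambda_L$. So $a=0$, a contradiction.
\end{proof}

We shall use the Wronskian lemma in the following form: $\D$-linear maps $N\to L$ which are linearly independent over the constants of $L$ are linearly independent over $L$.

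\begin{proof}[Proof of Theorem \ref{levels}]
Take $U=X\times Q$, and suppose that the theorem fails for some $r$. Then, for every pair $\iota=(f,d)$ with $0\neq f\in\mathcal R$ and $d\in\mathbb N$, there is a counterexample $(u_\iota,x_\iota,S_\iota)$. Let $L_\iota$ be the field of fractions of $\R[[x-x_\iota]]$. Taylor expansion along $u_\iota$ is a differential homomorphism $\mathcal R\to L_\iota$ which does not kill $f$.

Near $j^r_{x_\iota}u_\iota$, choose a function vanishing on $S_\iota$ with nonzero differential. It vanishes along the section $j^ru_\iota$, so its vertical differential is nonzero. Its linearization gives a nonzero expression
\[
P_\iota=\sum_{|\alpha|\leq r,\ \alpha_k\leq1}c_{i,\iota}^\alpha D^\alpha\theta^i,\qquad c^\alpha_{i,\iota}\in L_\iota .
\]
The system $\ell v=0$, $P_\iota(v)=0$ has at least $d+1$ solutions over $L_\iota$ which are independent over its field of constants $\R$.

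Order the pairs $\iota$ by divisibility of $f$ and size of $d$. Choose an ultrafilter containing all the sets $\{\iota\geq\iota_0\}$, and let $L$ be the ultraproduct of the $L_\iota$. The induced map $\mathcal R\to L$ is injective, because $f_0\neq0$ survives in $L_\iota$ whenever $f_0$ divides $f$. So $L$ is a differential extension of $K$. The $P_\iota$ define a nonzero element $P\in\M_L$.

For every $d_0$, the solutions over the $L_\iota$ give $d_0$ maps $\M_L/\D P\to L$ which are independent over the constants of $L$. By the Wronskian lemma, $\M_L/\D P$ has infinite dimension over $L$. This contradicts Theorem \ref{finite}.
\end{proof}

\section{Reduction by a quotient}\label{quotient}

\subsection{The correspondence between quotients and symmetry algebras}

We build $K$ on the preimage of $U$ in $\E_m$. The constants of $K$ are the real numbers. Indeed, if $D_Af=0$ for all $A$, then $\delta f=0$, because $D_1$ is injective on $\M_K$. So $f$ depends on $x$ alone, and is constant.

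Each $\zeta\in\s$ is a Jacobi field over $K$. We write $\mu\mapsto\mu(\zeta)$ for the corresponding map $\M_K\to K$. Note that $(\delta G)(\zeta)$ is the derivative of $G$ along the prolongation of $\zeta$.

\begin{prop}\label{ann}
The submodule $\M'\subset\M_K$ generated by $\delta F^1,\dots,\delta F^p$ is the annihilator of $\g$. Moreover, $\M_K/\M'\cong K^{\dim\g}$.
\end{prop}

\begin{proof}
By Theorem \ref{finite}, $N=\M_K/\M'$ has dimension zero. So $L=K(N)$ is small. Let $v$ be the tautological Jacobi field. Choose $j$ with $\delta F^j\neq0$, and write $\delta F^j=F^\alpha_iD^\alpha\theta^i$. Let $r'$ be its order and $f\neq0$ its symbol. Applying $\delta$ to the scalar identity $F^\alpha_iD^\alpha v^i=0$, we get
\[
F^\alpha_i\,D^\alpha\delta(v^i)=-\delta(F^\alpha_i)\,D^\alpha v^i .
\]
The right side has order at most $r'$, since $F^j$ only involves coordinates of order at most $r'$. In case (1) of Proposition \ref{step2}, the left side would have the nonzero symbol $fa$ in order $r'+s$. So case (2) holds.

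Write $v=\sum c_j\zeta_j$ with the fewest possible terms. Then the $\zeta_j$ are a basis of a subspace $\g'\subset\s$, and the constants $c_j$ are independent over $\R$. They are also independent over $K$: a shortest relation, normalized to have one coefficient equal to $1$, has constant coefficients. As $N$ embeds in $L$, we have $\mu\in\M'$ if and only if $\mu(v)=\sum c_j\mu(\zeta_j)$ vanishes. Therefore $\M'$ is the annihilator of $\g'$.

In particular $\g'\subset\g$. Conversely, an element of $\g$ kills $\M'$, so it is a $K$-linear combination of the maps $\zeta_j$. By the Wronskian lemma it belongs to $\g'$. The same lemma shows that $(\zeta_j)\colon\M_K\to K^{\dim\g}$ is onto.
\end{proof}

\begin{proof}[Proof of Theorem \ref{galois}]
Prolonged symmetries commute with total derivatives, so (2) implies (1). If (1) holds, then $\delta G\in\M'$ by Proposition \ref{ann}. Hence $\delta G$ is a $K$-linear combination of finitely many independent forms $\delta(D^\alpha F^j)$. On an open dense set, the differentials of these functions and of the $x^A$ are pointwise independent, and $dG$ lies in their span. This gives (2).

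By the Wronskian lemma, for large $r$ the prolongations of a basis of $\s$ are pointwise independent on an open subset of $\E_r$. Given a subalgebra, take for $F$ a complete set of local invariants of it on this subset. The elements of $\s$ which annihilate $F$ are exactly those of the given subalgebra.
\end{proof}

\begin{proof}[Proof of Corollary \ref{square}]
A complete system of $p'$ equations gives a presentation $\D^{p'}\to\D^p\to\M'\to0$. The module $\M'$ has dimension less than $k$, so it is $\D$-torsion. Passing to the skew field of fractions of $\D$, we see that $p'\geq p$, and that the first map is injective if $p'=p$.

Suppose that $p'=p$. Then $\M'$ and $\M_K$ both have projective dimension at most $1$. Since $k\geq3$, the long exact sequence gives $\Ext^k_\D(\M_K/\M',\D)=0$. On the other hand, the Koszul resolution gives $\Ext^k_\D(K,\D)=\D/\sum D_A\D\neq0$. By Proposition \ref{ann}, $\g=0$.
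\end{proof}

\subsection{Examples}

\subsubsection{Scalar fields}
Let $n=1$ and $V'''\not\equiv0$, as in the $\phi^4$, Liouville and sine-Gordon equations. A nonzero affine vector field can only commute with $Y$ if $V'$ is affine. So $\s=0$, and these equations have no proper local quotient. The field is generically a function of $x$ and the derivatives of any one nontrivial observable.

\subsubsection{Harmonic maps into $SO(3)$}
This example is treated in \cite{MRSV} for $k=2$. Take $k\geq3$, Euclidean $g$, and any left-invariant metric on $SO(3)$. The metric is locally irreducible by de Rham's theorem, since $S^3$ is not a product.

Theorem \ref{levels} applies to the levels $J^{-1}(\mu)$. It applies equally to the submanifolds on which the Noether current is a prescribed divergence-free field $\mu(x)$. The latter contain every solution, but a generic solution has only finitely many deformations with the same current.

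The observables $F_A=u^{-1}\partial_Au$ correspond to $\g=\mathfrak{so}(3)$ and give the Euler--Poincar\'e reduction. With the flatness conditions there are $3+3\binom k2$ equations for $3k$ unknowns. For $k\geq3$ this is an excess, and by Corollary \ref{square} no other choice of reduced variables removes it.

\subsubsection{The energy density}
Let $V=0$ in type (a), and let $F=\frac12|du|^2$. Then $\g$ is the algebra of Killing fields. So all isometry invariants of a generic harmonic map, for instance the tensor $u^*h$, are local functions of $x$ and the derivatives of its energy density. The extent to which the Lagrangian density determines an extremal was studied by Bryant \cite{Br}, who also discusses special harmonic maps for which it does not.

\subsubsection{The role of the hypotheses}
Let $g$ be constant, $n=1$ and $V=0$. The hypersurface $\partial_1u=\partial_1u_0(x)$ contains any given solution $u_0$, together with $u_0+w$ for all solutions $w$ independent of $x^1$. If $Q$ is a Riemannian product and $V=0$, one may fix the component of $u$ in one factor. So Theorem \ref{levels} fails in both cases, and Theorem \ref{galois} fails for $F=\partial_1u$ and for the projection onto a factor, respectively. Thus irreducibility cannot be omitted.

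For $k=2$, consider harmonic maps from the plane to $S^2$. Prescribing a nonvanishing Hopf differential defines a submanifold of codimension two. Its solutions are described, up to isometry, by the sinh-Gordon equation, as in Pohlmeyer's reduction \cite{Po}. They depend on arbitrary functions, so both theorems fail in two variables.

\section{Conclusions and future work}

For irreducible theories of mechanical type in at least three variables, we have analyzed the two operations which make up the Marsden--Weinstein procedure. Restriction to a proper submanifold leaves only finitely many parameters near a generic solution. A quotient by local observables always comes from a finite-dimensional algebra of symmetries of the target, and is not Hamiltonian unless that algebra is zero. The reduction theorems of \cite{Bl,EMR,MRSV} are therefore tools for finding special solutions of these theories.

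Our results do not exclude reductions which introduce auxiliary gauge fields, or which fix integrated charges on an infinite-dimensional phase space. We have not treated gauge theories, Hamiltonians which are not quadratic in the momenta, or the remaining cases of mechanical type, such as products coupled only through the potential. Finally, the function $f$ and the bound $d$ in Theorem \ref{levels} come from a compactness argument. It would be useful to compute them for $r=1$, because the exceptional solutions $f=0$ contain every infinite-dimensional momentum level.

\appendix
\section{Two algebraic lemmas}

Good filtrations with the purity property in (2) below are standard in the theory of $\D$-modules \cite{Bj}. We give a direct proof of the version that we use.

\begin{lemma}\label{filt}\
\begin{enumerate}
\item Let $\FF_d$ be the skew field of fractions of $\D_d=L[D_1,\dots,D_d]$. Filter $\FF_d^{\,p}$ by order, with arbitrary shifts. Then the induced filtration of every quotient vector space is separated.
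\item A pure module $N$ of dimension $d\geq1$ has a separated filtration such that all associated primes of $\gr N$ have dimension at least $d$. For every extension $L'/L$, multiplication by $\pair\eta\xi$ is injective on $\gr N\otimes_L\Lambda_{L'}$.
\item If $N'$ is pure of dimension at least $k-1$, and both modules are filtered as in (2), then $\sigma(\Box)$ is injective on $\gr(N'\otimes_LN)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Given a nonzero subspace, choose a nonzero vector in it and a coordinate at which its order is attained. Pass to the subspace where this coordinate vanishes, and continue. This gives a basis with independent symbols. Complete it with standard basis vectors, keeping the symbols independent. In the resulting basis of $\FF_d^{\,p}$, the order of a vector is the largest order of its terms. The assertion follows.

(2) Start with a good filtration. By Noether normalization, after a constant linear change of the $D_A$, the module $\gr N$ is finite over $L[\xi_1,\dots,\xi_d]$. Lift homogeneous generators to elements $n_i\in N$ of orders $e_i$. The $\D_d$-torsion of $N$ is a $\D$-submodule of dimension less than $d$, so it is zero. Thus $N$ embeds in $\FF_d\otimes_{\D_d}N$.

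Filter the latter space as a quotient of the free module on the $n_i$, and restrict this filtration to $N$. It is separated by (1). Each $D_A$ raises it by at most one, since $D_An_i$ is a $\D_d$-combination of the $n_j$ of order at most $e_i+1$. Nonzero homogeneous polynomials in $\xi_1,\dots,\xi_d$ act injectively on the graded module. So its associated primes have dimension at least $d$.

In characteristic zero, the associated primes of a tensor product over $L$ correspond to the components of products of associated varieties. Over the algebraic closure, these are products of irreducible cones of the same dimensions. The function $\pair\eta\xi$ does not vanish on the product of a nonzero cone with the null cone, because the null cone spans the whole space. This proves the last assertion of (2).

(3) Suppose that $\pair{\eta+\xi}{\eta+\xi}$ vanishes on a product of cones $Z'\times Z$, with $\dim Z\geq1$. By homogeneity in each variable, $Z'$ is null and orthogonal to $Z$. The null cone contains no hyperplane, so $\dim Z'\leq k-2$. This is excluded by (2).
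\end{proof}

In the next lemma the differentiation slots of $\nabla^jR$ and $\nabla^jC$ are filled with arbitrary vectors.

\begin{lemma}\label{alg}
The following hold over every field containing $K$. The first alternative refers to type (a) and the second to type (b).
\begin{enumerate}
\item If $(\nabla^jR)(y,\cdot)=0$ for all $j$, respectively $(\nabla^jC)(y,\cdot)=0$ for all $j$, then $y=0$.
\item An endomorphism $a$ is scalar if it commutes with all $(\nabla^jR)(w,w')$ and satisfies $R(aw,w)w=0$ for all $w$, respectively if it commutes with all $(\nabla^jC)(w,\cdot)$.
\item No nonzero proper subspace is invariant under all $(\nabla^jR)(w,w')$ and $(\nabla^jR)(\cdot,w)w'$, respectively under all $(\nabla^jC)(w,\cdot)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (3) we show that the operators generate $\End T$ as an algebra. All three assertions are then conditions of maximal rank. So it suffices to check them over $\R$, at a point where $R\neq0$, respectively $C\neq0$.

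By analyticity, the operators $(\nabla^jR)(w,w')$ at this point span the holonomy algebra \cite[Vol.~I, Ch.~III, \S9]{KN}. Similarly, the operators $(\nabla^jC)(w,\cdot)$ span the same space as all the $C_q(w,\cdot)$. In both types this family is nonzero and irreducible. Hence it has no common kernel, and (1) follows from the symmetries of $R$ and $C$.

The commutant of the family is stable under adjoints, and its symmetric elements are scalar. So in (2) we may assume that $a$ is skew. Then $a$ is zero or a multiple of an orthogonal complex structure. Suppose that $a\neq0$.

In type (a), $R$ is then a K\"ahler curvature tensor with zero holomorphic sectional curvature. Hence $R=0$ \cite[Vol.~II, Ch.~IX, \S7]{KN}, a contradiction. In type (b), the tensor
\[
h\bigl(C(w,aw'),w''\bigr)=h\bigl(aC(w,w'),w''\bigr)
\]
is symmetric in $w,w'$ and in $w,w''$, and skew in $w',w''$. So it vanishes, and $C=0$, again a contradiction. This proves (2).

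Finally, the algebra generated by the operators in (3) is irreducible. Its commutant is $\R$ by (2), because in type (a) an endomorphism $a$ commuting with $R(\cdot,w)w$ satisfies $R(aw,w)w=aR(w,w)w=0$. By the density theorem, this algebra is $\End T$.
\end{proof}

\end{document}
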